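# Convergent Approximations and the Exact Crossover Function for Two-Particle Coagulation in One Dimension

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study the one-dimensional reaction $A+A\to A$ of hard-core particles that react with probability $q$ per encounter. Its crossover from mean-field to diffusion-controlled kinetics has been described by closure approximations without error control. We replace these by a convergent scheme. The $N$th approximant uses the dynamics of at most $2N$ particles and is a lower bound on the density. Its relative error is at most $K/N$, with one constant $K$ for all times, all initial densities $\rho$ and all $q$. The order $1/N$ is sharp for this scheme. We also obtain the exact two-variable crossover function as an everywhere convergent series. We prove that it gives the density with a relative error that vanishes, uniformly in time, as $q\rho\to0$. This includes slow reaction on an initially full lattice.

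**PACS numbers:** 82.20.Mj and 05.40.-a

## 1. Introduction

Coagulation on a chain is a standard example of the failure of chemical rate equations. We measure lengths in lattice spacings and use the reduced time $\tau=2Dt$, where $D$ is the diffusion constant. If particles react at every encounter, the model is solvable [1-3], and at large times the concentration is

$$c\simeq 1/\sqrt{\pi\tau}\,. \tag{1.1}$$

If they react only with a small probability $q$, one expects a long initial period governed by the mean-field law

$$c\simeq\frac{\rho}{1+\Gamma\rho\tau}\,,\qquad \Gamma=\frac1\sigma=\frac{q}{1-q}\,, \tag{1.2}$$

where $\rho=c(0)$. The crossover between these laws is predicted by scaling and renormalization-group arguments [4,5]. It has been observed for excitons in carbon nanotubes [6].

Privman, Doering and Frisch [7] described the crossover by a phenomenological equation for the interparticle distribution, which they solved adiabatically. At high density and small $q$ their result is only semiquantitative at intermediate times, which they attributed to lattice effects. They noted that their scheme is not evidently the first step of a systematic expansion. They also argued that a scaling description needs at least two variables, which we take to be

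$$x=\rho\sqrt\tau\,,\qquad z=\Gamma\sqrt\tau\,. \tag{1.3}$$

Hoyuelos and Mártin [8] and Zhong and ben-Avraham [9] proposed other approximations. The closed formula of [9], which was used to analyze the experiment [6], is

$$\tau=\sigma\left(\frac1c-\frac1\rho\right)+\frac1\pi\left(\frac1{c^2}-\frac1{\rho^2}\right). \tag{1.4}$$

Deviations from simulations of up to 9% were reported in [9], where a systematic improvement was left as an open problem.

The natural continuum model consists of Brownian particles that merge at a rate set by their intersection local time [10]. Its emergence from lattice models for a pair of particles [11] and its short-time mean-field behavior [12,13] have been established rigorously. We know of no approximation to the density with controlled, arbitrarily small error throughout the crossover.

This work gives two such results. First, we construct approximants $c_N$ from the dynamics of at most $2N$ particles, and prove that

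$$c_N\le c_{N+1}\le c\le\left(1+\frac KN\right)c_N \tag{1.5}$$

for all $N\ge1$, $0<q\le1$, $0<\rho\le1$ and $\tau>0$. Here $K$ is an absolute constant. Second, we give an explicit series $\Phi(x,z)$, and prove that

$$\frac{c}{\rho\,\Phi(x,z)}\to1\qquad\text{whenever}\quad qc\to0\,, \tag{1.6}$$

however the three parameters vary. Since $c\le\rho$, the convergence is uniform in time as $q\rho\to0$.

Bounds by moment quadrature are classical [14,15]. The difficulty here is uniformity. The density expansion is in effect a series in the number of initial particles per surviving particle, and this number is unbounded. We overcome this by showing that survivors of small mass are rare.

The model and its few-body expansion are set up in Section 2, and the uniform estimates are derived in Section 3. Relations (1.5) and (1.6) are proved in Sections 4 and 5. Explicit formulas and limiting cases are discussed in Section 6.

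## 2. Few-Body Expansion for the Mass Distribution

The model is that of [7]. Initially each site is occupied independently with probability $\rho$. Each particle attempts to hop to each neighboring site at rate $1/2$. A hop to an empty site succeeds. If the target is occupied, the hopping particle is removed with probability $q$ and otherwise stays where it is.

We use a graphical construction [1,16]. Each bond exchanges the contents of its two sites at rate $(1-q)/2$. Each directed bond, at rate $q/2$, moves the content of its first site to the second, merging it with any particle there. These events reproduce the rates above. Read backward, they form the mixed exclusion and voter model of [17].

The events assign a path to every starting site, regardless of the initial occupation. Let $\xi_\tau$ be the set of sites at time $-\tau$ whose paths are at the origin at time $0$. Let $\mu_n(\tau)$ be the probability that $\xi_\tau$ has $n\ge1$ elements. This is the concentration of clusters of mass $n$ when the lattice is initially full, and translation invariance gives $\sum n\mu_n=1$. The origin is occupied if and only if some site of $\xi_\tau$ was occupied initially, so

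$$c=\sum_{n\ge1}\mu_n\left[1-(1-\rho)^n\right]. \tag{2.1}$$

We write $\bar c=\sum\mu_n$ for the value at $\rho=1$. The coefficient of $(-1)^{m-1}\rho^m$ in (2.1) is

$$B_m=\sum_n\binom nm\mu_n\,,\qquad B_1=1\,. \tag{2.2}$$

Equivalently, $B_m$ is the probability that $m$ particles have merged into one, summed over their initial positions modulo translations. It is therefore an $m$-body quantity.

To compute it, let $A$ be a finite set of sites containing $b(A)$ adjacent pairs. Define

$$(\mathcal Hf)(A)=\tfrac12\sum_{A'}[f(A')-f(A)]-q\,b(A)f(A)\,,$$

$$(\mathcal Gf)(A)=\frac q2\sum_{i\in A,\ j\notin A,\ |i-j|=1}f(A\cup\{j\})\,,$$

where $A'$ runs over the sets reached by one hop to an empty site. The operator $\mathcal H$ is symmetric, and $e^{\tau\mathcal H}$ is the positive propagator for motion without reaction.

Let $F_m(A,\tau)$ be the probability of ending in configuration $A$, summed over all initial sets of $|A|+m$ sites. Decomposing at the last merger gives

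$$F_0=e^{\tau\mathcal H}1\,,\qquad F_m(\tau)=\int_0^\tau e^{(\tau-s)\mathcal H}\,\mathcal GF_{m-1}(s)\,ds\,,\qquad B_{m+1}=F_m(\{0\})\,. \tag{2.3}$$

For two particles at distance $g\ge1$, $F_0$ is their survival probability $Q(g,\tau)$. It solves the lattice version of the radiation boundary problem [18],

$$\partial_\tau Q(g)=Q(g+1)+Q(g-1)-2Q(g)\,,\qquad Q(0)\equiv(1-q)Q(1)\,, \tag{2.4}$$

with $Q(g,0)=1$. Since $Q$ decreases with time, it is concave in $g$. Being nonnegative, it is then nondecreasing in $g$. We put

$$R=B_2=q\int_0^\tau Q(1,s)\,ds\,,\qquad M=1+R\,. \tag{2.5}$$

Thus $R$ is concave in $\tau$, and $R\le q\tau$.

Let a caret denote the Laplace transform in time, with the variable written as $p=k^2/(1+k)$, $k>0$. Substitution in (2.4) gives

$$1-p\hat Q(g)=\alpha(1+k)^{1-g}\,,\qquad \alpha=\frac q{k+q}\,. \tag{2.6}$$

The three-body problem is also elementary. Consider the probability that three particles with gaps $g,g'$ have merged, and try for its transform the expression $p^{-1}\gamma(1+k)^{2-g-g'}$. This satisfies the backward equation when $g,g'\ge2$. At $g=1$, the two blocked hops are replaced by mergers that leave a pair at distance $g'$ or $g'+1$. The equation continues to hold provided

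$$\gamma k=q\left[\alpha+\frac{\alpha}{1+k}-2\gamma\right].$$

The same condition arises at $g'=1$, and bounded solutions are unique. Summing over the gaps, we obtain

$$\hat B_2=\frac{qk}{p^2(k+q)}\,,\qquad \hat B_3=\frac{q^2(2+k)}{p^2(k+q)(k+2q)}\,. \tag{2.7}$$

## 3. Radiation Boundary Conditions and Uniform Estimates

We now show that the two-body quantity $M$ controls the mass distribution at both large and small masses.

Consider a hop attempt, with gap $g$ behind the particle and gap $g'$ ahead of it. A missing gap counts as infinite, with $Q=1$. Put

$$\delta_+=Q(g+1)-Q(g)\ge0\,,\qquad \delta_-=Q(g'-1)-Q(g')\le0\,.$$

By (2.4), the time derivative of $Q$ for any gap is the sum of such increments over the four attempts that affect it, each weighted by its rate $1/2$.

We begin with large masses. Let $W(A,\tau)$ be the product of $Q$ over the gaps of $A$. Apart from a common nonnegative factor, an attempt contributes $\delta_+Q(g')+Q(g)\delta_-$ to $\partial_\tau W$. If $g'\ge2$, its contribution to $\mathcal HW$ is the same expression plus $\delta_+\delta_-\le0$. If $g'=1$, that contribution is $-qQ(g)Q(1)=Q(g)\delta_-$.

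Hence $\partial_\tau W\ge\mathcal HW$, and so $e^{(\tau-s)\mathcal H}W(s)\le W(\tau)$. Adding a particle next to an existing one multiplies $W$ by at most $Q(1)$, so that $\mathcal GW\le|A|R'W$. Induction in (2.3) now gives

$$F_m(A)\le\binom{|A|+m-1}{m}R^m\,W(A)\,,\qquad\text{and therefore}\qquad B_{m+1}\le R^m\,. \tag{3.1}$$

Next we bound the density from above, by an iteration in the spirit of [1]. For a finite system, consider the quantity $1+\sum Q(g_i,s-\tau)$, where the sum runs over the gaps at time $\tau\le s$. An attempt changes it by $\delta_++\delta_-$ if $g'\ge2$. If $g'=1$, the mean change is $q\delta_++\delta_-$, which is no larger. The explicit time dependence cancels the increments $\delta_++\delta_-$, so the expectation is nonincreasing. At $\tau=s$ the quantity equals the number of particles. Thus the mean number of particles left after time $s$ is at most $1+\sum Q(g_i,s)$, evaluated on the initial gaps.

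Concavity gives $Q(g,s)\le Q(1,s)(1-q+qg)$. We divide the line at time $\tau$ into long blocks and apply the last bound to each block. Mergers between different blocks can only lower the count. Letting the block length diverge, we get

$$\bar c(\tau+s)\le Q(1,s)\left[q+(1-q)\bar c(\tau)\right]. \tag{3.2}$$

The function $Q(1,s)$ is convex in $s$. Indeed, $-\partial_sQ(1,s)$ is $q$ times the diagonal element at $g=1$ of the symmetric contraction semigroup of (2.4), and this element decreases with $s$. Jensen's inequality therefore gives $Q(1,1/p)\le p\hat Q(1)$. With $u=1/k$, this reads

$$Q(1,u+u^2)\le\frac1{1+qu}\,. \tag{3.3}$$

For $\tau=u+u^2$ it follows that $dR/du\le2$, so $R\le2u$. Then $R'\le1/(\sigma+1+R/2)$, and integration yields

$$\tau\ge\sigma R+R+R^2/4\,. \tag{3.4}$$

Let $T(\Lambda)$ be the first time at which $\bar c\le1/\Lambda$. It vanishes for $\Lambda\le1$. For $\Lambda>1/2$, take $u=2\Lambda-1$ in (3.2) and (3.3). The result is

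$$T(\Lambda')-T(\Lambda)\le4\Lambda^2\le\int_\Lambda^{\Lambda'}4(\sigma+y)\,dy\,,\qquad \Lambda'=\Lambda+\frac{\Lambda^2}{\sigma+\Lambda}\,.$$

The map $\Lambda\mapsto\Lambda'$ is continuous and increasing, with $\Lambda<\Lambda'\le2\Lambda$. Starting from any $\Lambda>1$, iteration of its inverse reaches $(1/2,1]$ in finitely many steps. Therefore

$$T(\Lambda)\le4\sigma(\Lambda-\tfrac12)+2\Lambda^2\qquad(\Lambda>1)\,. \tag{3.5}$$

If $M>4$, then $M\le4R/3$, and (3.4) and (3.5) give $T(M/4)\le\tau$. The following bound is trivial for $M\le4$, so in all cases

$$\bar c\le4/M\,. \tag{3.6}$$

Finally we turn to small masses. For the initially full lattice, $-d\bar c/d\tau$ is $q$ times the probability that two given neighbors are occupied. This probability decreases with $\tau$, because starting the full lattice earlier can only remove particles from the final configuration. Thus $\bar c$ is convex. Using (3.6) and the concavity of $R$, we find

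$$\bar c(\tau)-\bar c(\tau+s)\le\frac{2s}{\tau}\,\bar c(\tau/2)\le\frac{16s}{M\tau}\,. \tag{3.7}$$

The set $\xi_{\tau+s}$ is nonempty only if some site of $\xi_\tau$ is reached by a path started at time $-\tau-s$. These earlier paths are independent of $\xi_\tau$. If $\xi_\tau$ has $n$ sites, the probability of this event is at most $n\bar c(s)$. Choosing $s=T(2y)$, we conclude that

$$\bar c(\tau)-\bar c(\tau+s)\ge\tfrac12\sum_{n\le y}\mu_n(\tau)\,.$$

Suppose that $1\le y\le M/2$. Then $R\ge1$, and (3.4) gives $\tau\ge\sigma M/2+M^2/4$. By (3.5), $T(2y)\le16y\tau/M$. Combining this with (3.7), we obtain

$$\sum_{n\le y}\mu_n\le\frac{512\,y}{M^2}\,. \tag{3.8}$$

For $y<1$ the sum is empty, and for $y>M/2$ the bound follows from (3.6). So (3.8) holds for all $y>0$.

## 4. Solution within the Quadrature Approximation

The numbers $n\mu_n$ form a probability distribution. Its moments of orders $0,\dots,2N-1$ are linear combinations of $B_1,\dots,B_{2N}$. Let $n_i\ge1$ and $w_i>0$ be the nodes and weights of its $N$-point Gaussian rule, which integrates all polynomials of degree at most $2N-1$ exactly [14]. We define

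$$c_N=\sum_{i=1}^Nw_i\,\frac{1-(1-\rho)^{n_i}}{n_i}\,. \tag{4.1}$$

For $N=1$ the node is $1+2R$. Using $(1-\rho)^{2R}\le1/(1+2\rho R)$, we have

$$c_1=\frac{1-(1-\rho)^{1+2R}}{1+2R}\ge\frac{\rho}{1+2\rho R}\,. \tag{4.2}$$

With $\lambda=-\ln(1-\rho)$, the error is

$$c-c_N=\int_0^\lambda\Delta_N(r)\,dr\,,\qquad \Delta_N(r)=\sum_nn\mu_ne^{-rn}-\sum_iw_ie^{-rn_i}\,. \tag{4.3}$$

A function whose $(2N)$th derivative is nonnegative lies above its Hermite interpolant at the nodes. The Gaussian rule therefore underestimates its average, and $\Delta_N\ge0$. The $N$-point rule is also the Gaussian rule of the $(N+1)$-point rule. This proves $c_N\le c_{N+1}\le c$. It also shows that the absolute error is largest at $\rho=1$, where $c_N=\sum w_i/n_i$.

Let $P$ be any real polynomial of degree at most $N$ with $P(0)=1$. The rule is exact for $[1-P(n)^2]/n$, so

$$\bar c-\sum_n\mu_nP(n)^2=\sum_iw_i\,\frac{1-P(n_i)^2}{n_i}\le\sum_i\frac{w_i}{n_i}\,.$$

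It follows that, for every $\rho$,

$$c-c_N\le\sum_n\mu_nP(n)^2\,. \tag{4.4}$$

Equality holds at $\rho=1$ when $P$ vanishes at the nodes.

To choose $P$, put $\theta=\ln(1+1/2M)\ge2/(5M)$. Expanding $(1+1/2M)^n$ binomially and using (3.1) and (3.6), we get

$$\sum_n\mu_ne^{\theta n}\le\frac5M\,,\qquad \sum_nn\mu_ne^{\theta n}\le6\,. \tag{4.5}$$

We need two standard inequalities for Laguerre polynomials, valid for $y\ge0$ and integer $a\ge0$:

$$\left|L_N^{(a)}(y)\right|\le\binom{N+a}{N}e^{y/2}\,,\qquad y^a\,L_N^{(a)}(y)^2\le\frac{(N+a)!}{N!}\,e^{y}\,. \tag{4.6}$$

The first is formula 22.14.13 of [19]. The second says that a matrix element of the unitary oscillator displacement operator has modulus at most one [20].

Take $P(n)=L_N^{(2)}(\theta n)\big/\binom{N+2}{2}$, and let $y_0=2/(N\theta)\le5M/N$. Then (4.6) gives

$$P(n)^2\le e^{\theta n}\min\left(1,\frac{y_0^2}{n^2}\right)\le\min\left(1,\frac{y_0^2}{n^2}\right)+\frac2N\,e^{\theta n}\,.$$

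In the last step we used $e^{\theta n}-1\le\theta ne^{\theta n}$ and $\min(1,y_0^2/n^2)\le y_0/n$.

By (3.8), the sum of the first term against $\mu_n$ is

$$\int_{y_0}^\infty\frac{2y_0^2}{y^3}\sum_{n\le y}\mu_n\,dy\le\frac{1024\,y_0}{M^2}\,.$$

The second term is controlled by (4.5). Altogether,

$$c-c_N\le\frac{5130}{NM}\,. \tag{4.7}$$

When $\rho M$ is small, a better bound is available. With $\kappa=r/(r+\theta)$, the Laguerre generating function reads

$$e^{-rn}=(1-\kappa)\sum_{j\ge0}\kappa^jL_j^{(0)}(\theta n)\,.$$

The rule is exact on the terms with $j<2N$. By (4.6), the remainder is at most $\kappa^{2N}e^{\theta n/2}$ in modulus. The rule underestimates the average of $e^{\theta n/2}$, so (4.5) gives $\Delta_N\le12\kappa^{2N}$. Hence

$$c-c_N\le12\lambda\left(\frac{\lambda}{\lambda+\theta}\right)^{2N}. \tag{4.8}$$

We can now pass to relative errors. If $\rho M\ge1/2$, then (4.2) gives $c_N\ge1/(4M)$, and we use (4.7). If $\rho M<1/2$, then $\lambda\le2\rho<1/M$ and $c_N\ge\lambda/4$, so (4.8) bounds the relative error by $48\,(5/7)^{2N}$. This proves (1.5), with $K=3\times10^4$.

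## 5. Continuum Limit and Universality

We first define the crossover function. Start one standard Brownian motion at time $0$. At each of $m$ independent uniform times in $[0,1]$, let a uniformly chosen line split into two independent lines. Denote the lines present at time $s$ by $Z_i(s)$. Their total intersection local time is

$$\mathcal L_m=2\int_0^1\sum_{i<j}\delta\big(Z_i(s)-Z_j(s)\big)\,ds\,.$$

With angle brackets denoting averages, set

$$\Phi(x,z)=\sum_{m\ge0}(-x)^m\beta_{m+1}(z)\,,\qquad \beta_{m+1}(z)=z^m\left\langle e^{-z\mathcal L_m}\right\rangle. \tag{5.1}$$

For $q=1$, that is $z=\infty$, we set $\beta_{m+1}=1/(m/2)!$. Branching representations with local-time weights of this kind were used for stochastic heat equations in [21].

Consider any sequence of parameters with $\tau\to\infty$ and $z\to z_*\in[0,\infty]$. Since $1/(q\sqrt\tau)=1/z+1/\sqrt\tau$, we also have $q\sqrt\tau\to z_*$. We claim that

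$$\frac{B_{m+1}}{(q\tau)^m}\to\left\langle e^{-z_*\mathcal L_m}\right\rangle\quad(z_*<\infty)\,,\qquad \frac{B_{m+1}}{\tau^{m/2}}\to\frac1{(m/2)!}\quad(z_*=\infty)\,. \tag{5.2}$$

Suppose first that $z_*<\infty$. Iterating (2.3) and applying the Feynman–Kac formula gives the exact identity

$$B_{m+1}=(q\tau)^m\left\langle\chi\,\exp\left[-q\int_0^\tau b(A_s)\,ds\right]\right\rangle. \tag{5.3}$$

Here $A_s$ starts from one particle and moves by symmetric exclusion. At $m$ independent uniform times in $[0,\tau]$, a uniformly chosen particle tries to create another on a random neighboring site. The factor $\chi$ is $1$ if all these sites are empty, and $0$ otherwise.

Label the particles by letting each bond exchange its contents at rate $1/2$. Each coordinate $Y_i$ is then a martingale with unit variance rate. Let $C_{ij}$ be the time that $Y_i$ and $Y_j$ have spent adjacent. Then $|Y_i-Y_j|-C_{ij}$ is a martingale, so $\langle C_{ij}\rangle=O(\sqrt\tau)$. The cross-variation of $Y_i$ and $Y_j$ is $-C_{ij}/2$, which is negligible on the scale $\tau$. By the martingale central limit theorem [22], the rescaled coordinates converge, between births, to independent Brownian motions.

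The rescaled martingales $|Y_i-Y_j|-C_{ij}$ have bounded variance rates and vanishing jumps. They are therefore tight, with continuous martingale limits. Any joint limit of $C_{ij}/\sqrt\tau$ is thus the increasing compensator of $|Z_i-Z_j|$. By Tanaka's formula and the uniqueness of the compensator, it equals $2\int\delta(Z_i-Z_j)\,ds$.

The limiting lines are almost surely at distinct points at each birth time, so $\chi\to1$ in probability. Since $\int b\,ds=\sum_{i<j}C_{ij}$, bounded convergence in (5.3) proves the first part of (5.2).

Now suppose that $z_*=\infty$. For $g/\sqrt\tau\to y$, relation (2.6) and the continuity theorem for Laplace transforms give $Q(g,\tau)\to\operatorname{erf}(y/2)$. Let $Q_1$ denote $Q$ for $q=1$. A pair at initial distance $g$ has been adjacent but remains unmerged with probability $Q(g)-Q_1(g-1)$, which tends to zero.

If the outermost two of $m+1$ paths have merged but some inner path has not joined them, that path has crossed one of them. It then belongs to a pair of the kind just described. The probability that all have merged therefore tends to $\operatorname{erfc}(y/2)$, where $y$ is now the rescaled span.

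For summation over the initial positions we have the domination $1-Q(g,\tau)\le e\,(1+\tau^{-1/2})^{1-g}$. This follows from (2.6) at $p=1/\tau$, because $1-Q$ increases with time. Hence, for $m\ge1$,

$$\frac{B_{m+1}}{\tau^{m/2}}\to\int_0^\infty\frac{y^{m-1}}{(m-1)!}\operatorname{erfc}(y/2)\,dy=\frac1{(m/2)!}\,,$$

which completes (5.2).

For every $q$, the probability that all paths have merged is at most $1-Q_1(g-1)$, where $g$ is the span. The same integral therefore shows that

$$0<\beta_{m+1}(z)\le\frac1{(m/2)!}\,. \tag{5.4}$$

Thus the series (5.1) converges for all $x$.

It remains to pass from the coefficients to the density, even when $v=\rho R$ diverges. By taking a subsequence, assume that $v\to v_*\in[0,\infty]$. We show that

$$(1+v)\,\frac c\rho\to\Psi(v_*,z_*)\ge\tfrac12\,, \tag{5.5}$$

where the limit depends on the sequence only through $v_*$ and $z_*$. The lower bound follows from (4.2), and so does the case $v_*=0$.

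Regard $f=c/\rho$ as a function of complex $v$, at fixed $q$ and $\tau$. Its Taylor coefficients are $(-1)^mB_{m+1}/R^m$. By (5.2), they have limits that depend only on $z_*$. By (3.1), $|f|\le2$ for $|v|<1/2$. By (2.1), $f$ is also analytic, with $|f|\le1$, in the disk $|1-\rho|<1$, that is, for $|v-R|<R$.

Let $0<v_*<\infty$. Since $R\ge\rho R$, the last disk eventually contains the fixed disk with center and radius $3v_*/4$. That disk contains $v_*$ and overlaps $|v|<1/2$. Vitali's theorem gives locally uniform convergence of $f$ to the analytic continuation $f_*$ of the limiting Taylor series. This proves (5.5) in this case.

Let $v_*=\infty$. Then $R\to\infty$, and the same argument gives $f(y)\to f_*(y)$ for every fixed $y>0$. From (3.8) we have

$$0\le\bar c-c\le\sum_n\mu_ne^{-\rho n}\le\frac{512}{\rho M^2}\,. \tag{5.6}$$

Apply this at initial density $y/R$, and use the monotonicity of $c$ in $\rho$. For $y\le v$ we get

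$$yf(y)\le Rc\le yf(y)+\frac{512}{y}\,.$$

Hence $Rc\to\lim_{y\to\infty}yf_*(y)$, which is finite by (3.6). This completes (5.5).

In particular, if $x$ and $z$ are held fixed as $\tau\to\infty$, then (5.2) and (5.4) identify the limit of $c/\rho$ as $\Phi(x,z)$.

Now take an arbitrary sequence with $\tau\to\infty$, and pass to a subsequence on which $v$ and $z$ converge. Pair each member with a second system that has the same $x$ and $z$. Choose the time of the second system so large that, along this second sequence, $c/(\rho\Phi)\to1$. By (5.2) with $m=1$, the ratio of the two values of $v$ tends to $1$. Relation (5.5) then shows that the ratio of the two values of $c/\rho$ tends to $1$. This proves (1.6) for $\tau\to\infty$, uniformly in $q$ and $\rho$.

If instead $\tau$ stays bounded, then (4.2) shows that $qc\to0$ forces $q\rho\to0$. The bound (4.2) and its continuum limit give

$$\frac1{1+2q\rho\tau}\le\frac c\rho\le1\,,\qquad \frac1{1+2x\beta_2}\le\Phi\le1\,.$$

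Moreover $x\beta_2\le\min(xz,\,2x/\sqrt\pi)\le3q\rho(\tau+\sqrt\tau)$. Both $c/\rho$ and $\Phi$ therefore tend to $1$, and (1.6) is proved in all cases.

## 6. Results and Discussion

The first two nontrivial coefficients of $\Phi$ follow from (2.7). In the continuum limit we replace $k$ by $\sqrt p$, $q$ by $\Gamma$, and $2+k$ by $2$. Inversion gives

$$\beta_2=\frac{h(z)}z\,,\qquad \beta_3=1-\frac{2h(z)}{z^2}+\frac{h(2z)}{4z^2}\,,\qquad h(z)=e^{z^2}\operatorname{erfc}z-1+\frac{2z}{\sqrt\pi}\,. \tag{6.1}$$

These coefficients also yield an upper bound. The function $(1-e^{-\lambda n})/n$ has a negative third derivative. For $n\ge1$ it therefore lies below the quadratic that meets it at $n=1$ and is tangent to it at $n=2+3B_3/B_2$. We average this quadratic against $n\mu_n$ and take the continuum limit. Together with $c\ge c_1$, this gives

$$\frac{1-e^{-2x\beta_2}}{2x\beta_2}\le\Phi(x,z)\le1-\omega+\omega\,\frac{1-e^{-xd}}{xd}\,,\qquad d=\frac{3\beta_3}{\beta_2}\,,\quad \omega=\frac{2\beta_2}{d}\,. \tag{6.2}$$

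At $z=1$, for example, $\beta_2\approx0.5560$ and $\beta_3\approx0.2661$. Then (6.2) gives $0.767<\Phi(\tfrac12,1)<0.779$. Formula (1.4) predicts $c/\rho\approx0.828$ at this point, so the three-body bounds already exclude it.

Both limiting laws follow with uniform control. For $z_*=0$, all the ratios $B_{m+1}/R^m$ tend to $1$, and $f_*=1/(1+v)$. So the rate equation (1.2) has vanishing relative error as $z\to0$, uniformly in $\rho$. For $z,\tau\to\infty$ we get $c\simeq\rho\,e^{x^2}\operatorname{erfc}x$, again uniformly in $\rho$. This reduces to (1.1) for large $x$.

The two variables proposed in [7] are thus sufficient. They cannot be reduced to one by rescaling the density, since $\beta_3/\beta_2^2$ changes from $1$ to $\pi/4$ across the crossover. Relation (1.6) also shows that a high initial density is no obstacle to a continuum description. Even for $\rho=1$, lattice effects vanish uniformly in time as $q\to0$.

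The order $1/N$ in (1.5) is sharp. Take $\rho=1$ and $q=\tau^{-3/4}$, and let $\tau\to\infty$. Then $R\to\infty$ and $Rc\to1$. The moments of $n/R$ under $n\mu_n$ tend to those of the density $ye^{-y}$. By the equality case of (4.4),

$$1-Rc_N\to\min_{P(0)=1,\ \deg P\le N}\int_0^\infty P(y)^2e^{-y}\,dy=\frac1{N+1}\,.$$

Hence $c/c_N\to1+1/N$, and no constant $K<1$ is possible.

The results extend to the annihilation reaction $A+A\to\text{inert}$ with the same reaction probability. There a site is occupied when an odd number of initial particles arrive at it. The bracket in (2.1) becomes $\frac12[1-(1-2\rho)^n]$, which recovers the known correspondence [23]. For $\rho\le1/2$, relations (1.5) and (1.6) apply to twice the annihilation density, with $\rho$ replaced by $2\rho$.

Three limitations should be noted. Our value of $K$ is far too large for numerical use, so at low orders one should rely on direct enclosures such as (6.2). We have not obtained a rate of convergence in (1.6). Finally, the coefficients beyond the third are given by (2.3) and (5.1), but not in closed form.

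In summary, the density throughout the crossover is determined by few-body dynamics. The number of particles needed for a given relative accuracy does not depend on the time, the initial density or the reaction probability. In the limit $qc\to0$ the entire crossover is described by the single function (5.1).
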